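\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\Pac}{\mathscr{P}_2^{\mathrm{ac}}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Ent}{\mathsf{Ent}_{\m}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\wBE}{\mathsf{BE}_w(\cc,\infty)}
\newcommand{\EVI}{\mathsf{EVI}}
\newcommand{\RCD}{\mathsf{RCD}}
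\newcommand{\D}{\mathrm{D}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Sob}{\mathrm{W}^{1,2}}
\newcommand{\RI}{\mathrm{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Entropic inequalities without groups]{A short proof of the entropic inequalities under the generalized Bakry--\'Emery curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Bakry--\'Emery curvature condition, metric-measure space, entropy, Wasserstein distance, log-Harnack inequality, integrated maximum principle}

\subjclass[2020]{Primary 47D07. Secondary 49Q22, 53C17, 53C23}

\begin{abstract}
We give a short proof of Stefani's equivalence between the weak Bakry--\'Emery gradient estimate, the weak Evolution Variational Inequality and the heated convexity of the entropy. The argument combines a log-Harnack inequality with the integrated maximum principle for the heat equation. It regularizes no curve of measures, and it needs neither the group structure nor the heat-smoothing property assumed in the original theorem.
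\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Riemannian and the $\RCD$ frameworks}

Let $(\sP_t)_{t\ge0}$ be the heat semigroup of a complete Riemannian manifold, $(\sH_t)_{t\ge0}$ its action on measures, and $\Gamma(f)=|\nabla f|^2$. The bound $\mathrm{Ric}\ge K$ can be read from the gradient estimate
\begin{equation}\label{eq:BEK}
\Gamma(\sP_tf)\le e^{-2Kt}\,\sP_t\Gamma(f),
\end{equation}
from the $W_2$-contraction of $\sH_t$, or from the $K$-convexity of the entropy along $W_2$-geodesics, see~\cite{BE85,vRS05}. Ambrosio--Gigli--Savar\'e~\cite{AGS14b,AGS15} extended these equivalences to metric-measure spaces with linear heat flow. The main step leads from~\eqref{eq:BEK} to the Evolution Variational Inequality $\EVI_K$, which implies convexity by an argument of Daneri--Savar\'e~\cite{DS08}. The finite-dimensional case is treated in~\cite{EKS15}.

\subsection{The sub-Riemannian framework}

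On non-commutative Carnot groups~\cite{DM05,M08} and on $\mathbb{SU}(2)$~\cite{BB09}, estimate~\eqref{eq:BEK} survives only in the form
\begin{equation}\label{eq:introBE}
\Gamma(\sP_tf)\le\cc^2(t)\,\sP_t\Gamma(f),
\end{equation}
where $\cc(t)$ does not tend to~$1$ as $t\to0^+$. Kuwada~\cite{K10} showed that~\eqref{eq:introBE} is still dual to a $W_2$-estimate. Stefani~\cite[Theorem~5.16]{S22} then proved that, on a class of metric-measure groups, \eqref{eq:introBE} is equivalent to the \emph{weak $\EVI$}
\begin{equation}\label{eq:introEVI}
\frac12\,W_2^2(\nu_0,\nu_1)+\tau\,\Ent(\nu_1)
\le\tau\,\Ent(\nu_0)+\frac{W_2^2(\mu_0,\mu_1)}{2\RI},
\end{equation}
where $\nu_i=\sH_{t_i}\mu_i$, $\tau=t_1-t_0\ge0$ and $\RI$ is the mean of $\cc^{-2}$ on $[t_0,t_1]$. The same theorem gives a third equivalent condition, a \emph{heated} convexity inequality for the entropy.

Like those of~\cite{AGS15,EKS15}, the proof in~\cite{S22} estimates action and entropy along a curve joining $\mu_0$ to~$\mu_1$. The curve has to be regularized without increasing its speed. The heat flow cannot do this when $\cc(0^+)>1$, so group convolution is used instead. A further \emph{heat-smoothing} assumption serves to identify slopes with weak gradients. It is suggested in~\cite[Section~1.4]{S22} that the result may hold on other spaces as well.

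\subsection{Entropic inequalities without curves}

We prove the whole equivalence on every admissible space in the sense of~\cite{S22}, with neither of these two additional hypotheses, see Theorem~\ref{thm:main}. Formally, the proof of~\eqref{eq:introEVI} for $\tau>0$ runs as follows.

Given $u>0$, the function $F_t=\sP_t\log\sP_{t_1-t}u$ satisfies, by~\eqref{eq:introBE},
\begin{equation}\label{eq:introHJ}
\partial_tF_t=-\sP_t\Gamma(\log\sP_{t_1-t}u)\le-\cc^{-2}(t)\,\Gamma(F_t).
\end{equation}
This Hamilton--Jacobi inequality gives $F_{t_1}(y)\le F_{t_0}(x)+\sd^2(x,y)/(4\tau\RI)$, and hence the \emph{log-Harnack inequality}
\begin{equation}\label{eq:introLH}
\int\log u\di\nu_1\le\int\log\sP_\tau u\di\nu_0+\frac{W_2^2(\mu_0,\mu_1)}{4\tau\RI}.
\end{equation}
Independently of curvature, if $Q_s$ is the Hopf--Lax semigroup, the \emph{integrated maximum principle} gives
\begin{equation}\label{eq:introIMP}
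\int(\sP_\tau u)^2e^{-\phi/\tau}\di\m\le\int u^2e^{-Q_1\phi/\tau}\di\m.
\end{equation}
Write $\nu_1=f_1\m$ and choose
\[
u=\sqrt{f_1}\,e^{Q_1\phi/(2\tau)}.
\]
Then $2\tau\int\log u\di\nu_1=\int Q_1\phi\di\nu_1+\tau\,\Ent(\nu_1)$. The right-hand side of~\eqref{eq:introIMP} equals~$1$, so $2\tau\int\log\sP_\tau u\di\nu_0\le\int\phi\di\nu_0+\tau\,\Ent(\nu_0)$ by Jensen's inequality. Inserting these two relations in~\eqref{eq:introLH} and taking the supremum over~$\phi$, we obtain~\eqref{eq:introEVI}.

In a non-smooth space, the delicate point is that~\eqref{eq:introHJ} holds only almost everywhere and cannot simply be integrated along a path. We observe instead that the \emph{time} at which a tilted version of $t\mapsto F_t(x)$ crosses a given level has bounded gradient in~$x$. The Sobolev-to-Lipschitz property then yields the two-point bound at once (Lemma~\ref{lem:comparison}). The same lemma gives the $W_2$-contraction.

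As a result, we do not use the length property, Lisini's superposition theorem, the strong Feller property, heat kernels, Fisher information or any approximation of curves. The $\Leb\log\Leb$-regularization, an ingredient of the proof in~\cite{S22}, is here a by-product. No result of~\cite{S22} is used in the proof.

\subsection{Related work}

The closest argument is that of Ambrosio--Erbar--Savar\'e~\cite[Theorem~11.1]{AES16}. For a probability reference measure, they deduce $\EVI_K$ from~\eqref{eq:BEK} by combining Hamilton--Jacobi duality with the conjugate formula for the entropy. The scheme above is a variant of theirs, and we claim no novelty for working on the dual side or for the logarithmic transform of the heat flow. Their inequality, however, concerns a distance defined by duality with Sobolev subsolutions. In general it is only shown there to dominate~$W_2$, whereas the right-hand side of~\eqref{eq:introEVI} calls for the opposite bound. This is the role of Lemma~\ref{lem:comparison}, which needs no curvature assumption and which we have not found in the literature.

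The log-Harnack inequality is due to Bobkov--Gentil--Ledoux~\cite{BoGL01} and Wang~\cite{W10}. For its use in entropy estimates and its links with the $\EVI$, see Bakry--Gentil--Ledoux~\cite{BGL15}. The integrated maximum principle is classical, see Davies~\cite{D92} and Grigor'yan~\cite{G94}. The use of $\sP_tQ_s\phi$ to prove contraction, and the coupling argument for the converse, are Kuwada's~\cite{K10}. The passage from the $\EVI$ to convexity is that of~\cite{DS08,S22}. We include proofs of all these steps.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the standard facts we rely on, none of which involves curvature. Section~\ref{sec:kuwada} contains the comparison lemma and Kuwada duality. Inequalities~\eqref{eq:introLH} and~\eqref{eq:introIMP} are established in Section~\ref{sec:two}, and the main theorem in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

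Throughout the paper we assume the following.
\begin{enumerate}[label=(P.\arabic*)]
\item\label{P1} The metric space $(X,\sd)$ is complete and separable.
\item\label{P2} The Borel measure $\m\ge0$ has full support and is finite on bounded sets.
\item\label{P3} For some $x_0\in X$ and $C>0$, we have $\m(B_r(x_0))\le Ce^{Cr^2}$ for all $r>0$.
\end{enumerate}
We write $\Leb^p=\Leb^p(X,\m)$. The slope of a Lipschitz function is $|\D f|(x)=\limsup_{y\to x}|f(y)-f(x)|/\sd(x,y)$, set to~$0$ at isolated points. We denote by $\Lip_b(X)$ the bounded Lipschitz functions and by $\Lip_\star(X)$ the non-negative Lipschitz functions with bounded support.

\subsection{Wasserstein space and entropy}

For Borel probability measures $\mu,\nu$, let $W_2^2(\mu,\nu)\in[0,+\infty]$ be the minimum of $\int\sd^2\di\pi$ over their couplings~$\pi$. The space $(\Prob_2(X),W_2)$ of probability measures with finite second moment is complete, see~\cite[Chapter~6]{V09}. We let $\Pac(X)$ be the set of those that are absolutely continuous with respect to~$\m$, and $\Dd\subset\Pac(X)$ the set of those with bounded density and bounded support. Since finitely supported measures are dense in $\Prob_2(X)$, so is~$\Dd$ by~\ref{P2}.

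For $\mu\in\Prob_2(X)$, set $\Ent(\mu)=\int f\log f\di\m$ if $\mu=f\m$, and $\Ent(\mu)=+\infty$ otherwise. By~\ref{P3}, the negative part of $f\log f$ is integrable and $\Ent$ is $W_2$-lower semicontinuous, see~\cite[Section~7.1]{AGS14}. Thus $\Dd\subset\Dom(\Ent)\subset\Pac(X)$.

\subsection{Cheeger energy}

The Cheeger energy $\Ch$ is the $\Leb^2$-relaxation of $\frac12\int|\D f|^2\di\m$ from Lipschitz functions. On its domain $\Sob$ we have $\Ch(f)=\frac12\int|\D f|_w^2\di\m$, where $|\D f|_w$ is the minimal weak gradient. We recall the following facts from~\cite[Sections~4 and~6]{AGS14}. The map $f\mapsto|\D f|_w$ is subadditive and absolutely homogeneous. We have $\Lip_\star(X)\subset\Sob$ and
\begin{equation}\label{eq:slope}
|\D f|_w\le|\D f|\quad\text{$\m$-a.e., for all }f\in\Lip_b(X)\cap\Sob.
\end{equation}
For each $f\in\Sob$ there are $f_n\in\Lip_b(X)\cap\Leb^2$ with
\begin{equation}\label{eq:density}
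f_n\to f\quad\text{and}\quad|\D f_n|\to|\D f|_w\quad\text{in }\Leb^2.
\end{equation}
We further assume:
\begin{enumerate}[label=(P.\arabic*),start=4]
\item\label{P4} The functional $\Ch$ is a quadratic form.
\end{enumerate}
Then $\Sob$ is a separable Hilbert space and $\Gamma(f)=|\D f|_w^2$ comes from a continuous symmetric bilinear map $\Gamma\colon\Sob\times\Sob\to\Leb^1$. It satisfies $|\Gamma(f,g)|\le|\D f|_w|\D g|_w$, the chain rule, and the Leibniz rule for bounded factors, see~\cite[Section~4.3]{AGS14b} and~\cite[Chapter~4]{G15}. If $t\mapsto h_t$ is Bochner integrable in $\Sob$, approximation by simple functions gives
\begin{equation}\label{eq:minkowski}
\Big|\D\int h_t\di t\Big|_w\le\int|\D h_t|_w\di t\quad\text{$\m$-a.e.}
\end{equation}

\subsection{Heat semigroup}

Let $\Delta$ be the self-adjoint operator defined by $\int g\,\Delta f\di\m=-\int\Gamma(f,g)\di\m$, and let $\sP_t=e^{t\Delta}$. This is a symmetric Markov semigroup. It acts by positive contractions on every $\Leb^p$, and on $\Leb^\infty$ it is the adjoint of its action on~$\Leb^1$. By the spectral theorem, $\sP_t\colon\Leb^2\to\Sob$ is bounded for $t>0$. Moreover, for $f\in\Leb^2$, the curve $t\mapsto\sP_tf$ is continuous from $[0,+\infty)$ to~$\Leb^2$, is $\mathrm C^1$ from $(0,+\infty)$ to~$\Sob$ with derivative $\Delta\sP_tf$, and
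\begin{equation}\label{eq:energy}
2\int_0^{+\infty}\!\!\int_X\Gamma(\sP_tf)\di\m\di t\le\|f\|_{\Leb^2}^2.
\end{equation}
By~\ref{P3} and~\cite[Theorem~4.20]{AGS14}, $\sP_t$ preserves mass, so that $\sH_t(f\m)=(\sP_tf)\m$ acts on absolutely continuous probability measures, and
\begin{equation}\label{eq:moment}
\sH_t(\Dd)\subset\Prob_2(X).
\end{equation}
By symmetry and monotone convergence, $\int\sP_tg\di\mu=\int g\di\sH_t\mu$ for every such measure~$\mu$ and every non-negative $g\in\Leb^2$.

\subsection{Hopf--Lax semigroup}

For $\phi\in\Lip_\star(X)$, set $Q_0\phi=\phi$ and
\[
Q_s\phi(x)=\inf_{y\in X}\Big\{\phi(y)+\frac{\sd^2(x,y)}{2s}\Big\},\qquad s>0.
\]
Then $0\le Q_s\phi\le\phi$, and $(s,x)\mapsto Q_s\phi(x)$ is Lipschitz. In any metric space, for each~$x$, we have $\partial_sQ_s\phi(x)+\frac12|\D Q_s\phi|^2(x)\le0$ for all but countably many~$s$, see~\cite[Theorem~3.5]{AGS14}. By~\eqref{eq:slope} and Fubini's theorem,
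\begin{equation}\label{eq:HL}
\partial_sQ_s\phi+\tfrac12\,\Gamma(Q_s\phi)\le0\quad\text{$\m$-a.e., for a.e.\ }s>0.
\end{equation}
For all Borel probability measures $\nu_0,\nu_1$, Kantorovich duality~\cite[Theorem~5.10]{V09} and a cut-off of the potential give
\begin{equation}\label{eq:kantorovich}
\frac12\,W_2^2(\nu_0,\nu_1)=\sup_{\phi\in\Lip_\star(X)}\Big\{\int_XQ_1\phi\di\nu_1-\int_X\phi\di\nu_0\Big\}.
\end{equation}

\subsection{Admissible spaces}

Our last assumption is the Sobolev-to-Lipschitz property.
\begin{enumerate}[label=(P.\arabic*),start=5]
\item\label{P5} Every $f\in\Sob$ with $|\D f|_w\le L$ $\m$-a.e.\ has an $L$-Lipschitz representative.
\end{enumerate}
Conditions \ref{P1}--\ref{P5} define the \emph{admissible} spaces of~\cite[Section~2.11]{S22}. From now on $(X,\sd,\m)$ is admissible.

\section{Hamilton--Jacobi subsolutions and Kuwada duality}\label{sec:kuwada}

\subsection{The weak Bakry--\'Emery condition}

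Fix a measurable function $\cc\colon[0,+\infty)\to(0,+\infty)$, with $\cc(0)=1$, such that $\cc$ and $1/\cc$ belong to $\Leb^\infty([0,T])$ for every $T>0$. For $0\le t_0\le t_1$, we set
\[
\RI(t_0,t_1)=\int_0^1\cc^{-2}\big((1-s)t_0+st_1\big)\di s.
\]

\begin{definition}[$\wBE$ condition, \cite{S22}]
The condition $\wBE$ holds if $\Gamma(\sP_tf)\le\cc^2(t)\,\sP_t\Gamma(f)$ $\m$-a.e.\ for every $f\in\Sob$ and $t\ge0$.
\end{definition}

\subsection{A comparison lemma}

The next result concerns functions with $\partial_tF+a(t)\,\Gamma(F)\le0$ almost everywhere. It is the only place where~\ref{P5} is used.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $I=[t_0,t_1]$ with $t_0<t_1$, let $a\in\Leb^\infty(I)$ be positive and set $A=\int_Ia\di t$. Let $t\mapsto F_t\ge0$ be continuous from $I$ to $\Leb^2$ and let $G\in\Leb^1(I\times X)$. Assume that
\begin{equation}\label{eq:FG}
F_t=F_{t_0}-\int_{t_0}^tG_r\di r\quad\text{for all }t\in I,
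\end{equation}
and that, for a.e.\ $t\in I$, we have $F_t\in\Sob$ and $a(t)\,\Gamma(F_t)\le G_t$ $\m$-a.e. Then
\begin{equation}\label{eq:comparison}
\int_XF_{t_1}\di\mu_1\le\int_XF_{t_0}\di\mu_0+\frac{W_2^2(\mu_0,\mu_1)}{4A}
\quad\text{for all }\mu_0,\mu_1\in\Pac(X).
\end{equation}
\end{lemma}

\begin{proof}
Fix representatives of $F_{t_0}$ and $G$, and define $F_t(x)$ by~\eqref{eq:FG}. For $x$ outside an $\m$-negligible set $N_0$, the function $t\mapsto F_t(x)$ is absolutely continuous with derivative $-G_t(x)\le0$.

\smallskip
\textit{Step~1: the crossing time is Lipschitz}. Fix $\lambda>0$ and $\alpha<\beta$. Choose a non-decreasing $\chi\in\mathrm C^1(\R)$ with $\chi=0$ on $(-\infty,\alpha]$ and $\chi=1$ on $[\beta,+\infty)$. Set
\[
A_t=\int_{t_0}^ta(r)\di r,\qquad Z_t=F_t-\lambda^2A_t,\qquad T=\int_I\chi(Z_t)\,a(t)\di t.
\]
Up to an additive constant, $T$ equals $h=\int_Ih_t\di t$, where $h_t=a(t)\big(\chi(Z_t)-\chi(-\lambda^2A_t)\big)$. By the chain rule, for a.e.~$t$ we have $h_t\in\Sob$ and
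\[
|h_t|\le a(t)\,\|\chi'\|_\infty\,F_t,\qquad|\D h_t|_w\le\chi'(Z_t)\sqrt{a(t)\,G_t}.
\]
The map $t\mapsto h_t$ is measurable in $\Leb^2$, hence in the separable Hilbert space $\Sob$ by Pettis' theorem. The two bounds show that it is Bochner integrable in $\Sob$. Since
\[
2\lambda\sqrt{a(t)\,G_t}\le G_t+\lambda^2a(t)=-\partial_tZ_t,
\]
inequality~\eqref{eq:minkowski} gives
\[
|\D h|_w\le-\frac1{2\lambda}\int_I\chi'(Z_t)\,\partial_tZ_t\di t
=\frac{\chi(Z_{t_0})-\chi(Z_{t_1})}{2\lambda}\le\frac1{2\lambda}\quad\text{$\m$-a.e.}
\]
By~\ref{P5}, $T$ is $\frac1{2\lambda}$-Lipschitz outside a negligible set $N_{\lambda,\alpha,\beta}$.

\smallskip
\textit{Step~2: the two-point bound}. Let $N$ be the union of $N_0$ and the sets $N_{\lambda,\alpha,\beta}$ with rational parameters. We claim that
\begin{equation}\label{eq:twopoint}
F_{t_1}(y)\le F_{t_0}(x)+\frac{\sd^2(x,y)}{4A}\quad\text{for all }x,y\notin N.
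\end{equation}
If this fails at $x,y$, there are rationals $\lambda>\sd(x,y)/(2A)$ and $\alpha,\beta$ such that
\[
F_{t_0}(x)<\alpha<\beta<F_{t_1}(y)-\lambda^2A.
\]
Since $Z_t$ is non-increasing in~$t$, we have $Z_t(x)<\alpha$ and $Z_t(y)>\beta$ for all $t\in I$. Thus $T(x)=0$ and $T(y)=A$. Step~1 gives $A\le\sd(x,y)/(2\lambda)$, contrary to the choice of~$\lambda$.

Finally, every coupling of $\mu_0,\mu_1\ll\m$ is concentrated on $(X\setminus N)^2$. Integrating~\eqref{eq:twopoint} against an optimal one, we get~\eqref{eq:comparison}.
\end{proof}

\subsection{Kuwada duality}

The following equivalence goes back to~\cite{K10}. See~\cite[Section~3.2]{AGS15} and~\cite[Section~3]{S22} for the present setting.

\begin{theorem}[Kuwada duality]\label{thm:kuwada}
Condition $\wBE$ holds if and only if
\begin{equation}\label{eq:contraction}
W_2(\sH_t\mu_0,\sH_t\mu_1)\le\cc(t)\,W_2(\mu_0,\mu_1)
\end{equation}
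for all $t\ge0$ and $\mu_0,\mu_1\in\Dd$. In this case, $\sH_t$ maps $\Pac(X)$ into itself and has a unique continuous extension to $\Prob_2(X)$, which satisfies~\eqref{eq:contraction} on $\Prob_2(X)$.
\end{theorem}

\begin{proof}
The case $t=0$ is trivial, so fix $t>0$.

\smallskip
\textit{Proof of the contraction}. Assume $\wBE$. For $\phi\in\Lip_\star(X)$ and $s\in[0,1]$, set $F_s=\sP_tQ_s\phi$ and $G_s=-\sP_t(\partial_sQ_s\phi)$. The functions $\partial_sQ_s\phi$ are uniformly bounded and vanish outside the support of~$\phi$, so $G$ is integrable and~\eqref{eq:FG} holds. By~\eqref{eq:HL},
\[
G_s\ge\tfrac12\,\sP_t\Gamma(Q_s\phi)\ge\tfrac12\,\cc^{-2}(t)\,\Gamma(F_s).
\]
Lemma~\ref{lem:comparison} on $[0,1]$, with $a\equiv\frac12\cc^{-2}(t)$, gives
\[
\int_XQ_1\phi\di\sH_t\mu_1-\int_X\phi\di\sH_t\mu_0\le\frac{\cc^2(t)}2\,W_2^2(\mu_0,\mu_1)
\]
for all $\mu_0,\mu_1\in\Pac(X)$. By~\eqref{eq:kantorovich}, this proves~\eqref{eq:contraction} on $\Pac(X)$. Taking $\mu_0\in\Dd$ and recalling~\eqref{eq:moment}, we see that $\sH_t\mu_1\in\Pac(X)$. The extension follows by density and completeness.

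\smallskip
\textit{Proof of the converse}. Assume~\eqref{eq:contraction} on~$\Dd$. Extend $\sH_t|_{\Dd}$ to $\Prob_2(X)$ by continuity, and let $\sigma_x$ be the image of $\delta_x$, so that $W_2(\sigma_x,\sigma_y)\le\cc(t)\,\sd(x,y)$. For bounded Borel~$f$, set $\tilde\sP f(x)=\int f\di\sigma_x$.

\smallskip
\textit{Step~1: $\tilde\sP f=\sP_tf$ $\m$-a.e}. Let first $f$ be bounded and continuous, and let $g$ be a Borel representative of $\sP_tf$. Since $X\times\R$ is separable, for $\m$-a.e.~$x$ the point $(x,g(x))$ lies in the support of $(\mathrm{id},g)_\sharp\m$. For such~$x$, the sets
\[
E_n=\{z\in B_{1/n}(x):|g(z)-g(x)|<1/n\}
\]
have positive measure. The normalized restrictions $\mu_n\in\Dd$ of $\m$ to $E_n$ converge to~$\delta_x$, whence
\[
\tilde\sP f(x)=\lim_n\int_Xf\di\sH_t\mu_n=\lim_n\int_Xg\di\mu_n=g(x).
\]
The monotone class theorem extends the identity to all bounded Borel~$f$.

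\smallskip
\textit{Step~2: the gradient estimate}. Let $f\in\Lip_b(X)\cap\Leb^2$ be $L$-Lipschitz. For $r>0$, let $\ell_r(z)$ be the supremum of $|f(z)-f(z')|/\sd(z,z')$ over $0<\sd(z,z')<r$, with $\sup\emptyset=0$. Then $\ell_r\le L$ is lower semicontinuous, $\ell_r\downarrow|\D f|$ as $r\downarrow0$, and
\[
|f(z)-f(z')|\le\ell_r(z)\,\sd(z,z')+\frac Lr\,\sd^2(z,z')\quad\text{for all }z,z'\in X.
\]
Integrating against an optimal coupling of $\sigma_x$ and $\sigma_y$, we obtain
\[
|\tilde\sP f(x)-\tilde\sP f(y)|\le\cc(t)\,\big(\tilde\sP(\ell_r^2)(x)\big)^{1/2}\,\sd(x,y)+\frac Lr\,\cc^2(t)\,\sd^2(x,y).
\]
Letting $r\to+\infty$ shows that $\tilde\sP f$ is Lipschitz. Letting instead $y\to x$ and then $r\to0^+$ gives $|\D\tilde\sP f|^2\le\cc^2(t)\,\tilde\sP(|\D f|^2)$. Since $\sP_tf\in\Sob$, Step~1 and~\eqref{eq:slope} yield
\[
\Gamma(\sP_tf)\le\cc^2(t)\,\sP_t(|\D f|^2)\quad\text{$\m$-a.e.}
\]
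For general $f\in\Sob$, apply this to the functions $f_n$ in~\eqref{eq:density}. Since $\sP_tf_n\to\sP_tf$ in $\Sob$, both sides converge in~$\Leb^1$, and $\wBE$ follows.
\end{proof}

\section{Log-Harnack inequality and integrated maximum principle}\label{sec:two}

\subsection{Log-Harnack inequality}

We apply Lemma~\ref{lem:comparison} a second time.

\begin{proposition}[Two-time log-Harnack inequality]\label{prop:LH}
Assume $\wBE$. Let $0\le t_0<t_1$, $\tau=t_1-t_0$ and $\mu_0,\mu_1\in\Pac(X)$. If $u\in\Leb^2$ is non-negative and $\eps>0$, then
\[
\int_X\log(\eps+u)\di\sH_{t_1}\mu_1\le\int_X\log(\eps+\sP_\tau u)\di\sH_{t_0}\mu_0+\frac{W_2^2(\mu_0,\mu_1)}{4\tau\,\RI(t_0,t_1)}.
\]
\end{proposition}

\begin{proof}
Replacing $u$ with $u/\eps$, we may take $\eps=1$. For $t\in I=[t_0,t_1]$, set
\[
v_t=\sP_{t_1-t}u,\qquad\psi_t=\log(1+v_t),\qquad F_t=\sP_t\psi_t,
\]
and, for $t<t_1$, set $G_t=\sP_t\Gamma(\psi_t)$. Then $F_t\ge0$ is continuous from $I$ to~$\Leb^2$, and $G_t$ is continuous from $[t_0,t_1)$ to~$\Leb^1$. Since $\Gamma(\psi_t)\le\Gamma(v_t)$, we have $G\in\Leb^1(I\times X)$ by~\eqref{eq:energy}.

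Let $\rho\in\Leb^2\cap\Leb^\infty$ and $\rho_t=\sP_t\rho$. For $t\in(t_0,t_1)$, both $\rho_t$ and $\psi_t$ are differentiable in~$\Leb^2$. Moreover $\rho_t/(1+v_t)\in\Sob$, and the Leibniz and chain rules give
\[
\Gamma\Big(\frac{\rho_t}{1+v_t},v_t\Big)=\Gamma(\rho_t,\psi_t)-\rho_t\,\Gamma(\psi_t).
\]
Using $\int\rho F_t\di\m=\int\rho_t\psi_t\di\m$ and integrating by parts, we find
\[
\frac{\mathrm d}{\mathrm dt}\int_X\rho F_t\di\m
=\int_X\Big(\psi_t\,\Delta\rho_t-\frac{\rho_t}{1+v_t}\,\Delta v_t\Big)\di\m
=-\int_X\rho_t\,\Gamma(\psi_t)\di\m=-\int_X\rho\,G_t\di\m.
\]
As $\rho$ is arbitrary, \eqref{eq:FG} holds. By $\wBE$, we also have $\cc^{-2}(t)\,\Gamma(F_t)\le G_t$. The claim is now~\eqref{eq:comparison} with $a=\cc^{-2}$ and $A=\tau\,\RI(t_0,t_1)$.
\end{proof}

\subsection{Integrated maximum principle}

The second inequality does not require $\wBE$.

\begin{proposition}[Integrated maximum principle]\label{prop:IMP}
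If $u\in\Leb^2$, $\phi\in\Lip_\star(X)$ and $\tau>0$, then
\[
\int_X(\sP_\tau u)^2\,e^{-\phi/\tau}\di\m\le\int_Xu^2\,e^{-Q_1\phi/\tau}\di\m.
\]
\end{proposition}

\begin{proof}
By density, we may assume that $u$ is bounded. For $s\in[0,1]$, set
\[
v_s=\sP_{\tau s}u,\qquad\xi_s=-\frac{Q_{1-s}\phi}\tau,\qquad J(s)=\int_Xv_s^2\,e^{\xi_s}\di\m.
\]
Since $\xi_s$ is bounded and Lipschitz in~$s$, uniformly on~$X$, the function $J$ is continuous on $[0,1]$ and locally Lipschitz on $(0,1]$. By~\eqref{eq:HL}, $\partial_s\xi_s\le-\frac\tau2\Gamma(\xi_s)$. Since $e^{\xi_s}v_s\in\Sob$, for a.e.~$s$ we get
\begin{align*}
J'(s)&=\int_Xe^{\xi_s}\big(2\tau\,v_s\Delta v_s+v_s^2\,\partial_s\xi_s\big)\di\m\\
&\le-\tau\int_Xe^{\xi_s}\Big(2\Gamma(v_s)+2v_s\,\Gamma(v_s,\xi_s)+\tfrac12v_s^2\,\Gamma(\xi_s)\Big)\di\m\\
&\le-\frac\tau2\int_Xe^{\xi_s}\big(2|\D v_s|_w-|v_s|\,|\D\xi_s|_w\big)^2\di\m\le0.
\end{align*}
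Hence $J(1)\le J(0)$.
\end{proof}

\section{Entropic inequalities in admissible spaces}\label{sec:main}

\subsection{The equivalence}

For heat-smoothing admissible groups, the following result is~\cite[Theorem~5.16]{S22}.

\begin{theorem}[Entropic inequalities]\label{thm:main}
On any admissible metric-measure space $(X,\sd,\m)$, the following three conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{it:BE} Condition $\wBE$ holds.

\item\label{it:EVI} Each $\sH_t$ extends continuously to $\Prob_2(X)$, and
\begin{multline}\label{eq:EVI}
\frac12\,W_2^2(\sH_{t_1}\mu_1,\sH_{t_0}\mu_0)-\frac{W_2^2(\mu_1,\mu_0)}{2\RI(t_0,t_1)}\\
\le(t_1-t_0)\big(\Ent(\sH_{t_0}\mu_0)-\Ent(\sH_{t_1}\mu_1)\big)
\end{multline}
for all $\mu_0\in\Dom(\Ent)$, $\mu_1\in\Prob_2(X)$ and $0\le t_0\le t_1$. The right-hand side is read as~$0$ when $t_0=t_1$.

\item\label{it:RCD} Each $\sH_t$ has a unique extension to $\Prob_2(X)$ satisfying~\eqref{eq:contraction}, and
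\begin{equation}\label{eq:RCD}
\begin{split}
\Ent(\sH_{t+h}\mu_s)&\le(1-s)\,\Ent(\sH_t\mu_0)+s\,\Ent(\sH_t\mu_1)\\
&\quad+\frac{s(1-s)}{2h}\bigg(\frac{W_2^2(\mu_0,\mu_1)}{\RI(t,t+h)}-W_2^2(\sH_t\mu_0,\sH_t\mu_1)\bigg)
\end{split}
\end{equation}
for all $t\ge0$, $h>0$, $s\in[0,1]$ and every constant-speed $W_2$-geodesic $(\mu_s)_{s\in[0,1]}$ with $\mu_0,\mu_1\in\Dom(\Ent)$.
\end{enumerate}
If they hold, then $\sH_t(\Prob_2(X))\subset\Dom(\Ent)$ for all $t>0$. Moreover, \ref{it:BE} already follows from~\eqref{eq:EVI} for $t_0=t_1$ and $\mu_0,\mu_1\in\Dd$, where no extension is involved.
\end{theorem}

\begin{proof}
\textit{Proof of \ref{it:BE}$\,\Rightarrow\,$\ref{it:EVI}}. Theorem~\ref{thm:kuwada} provides the extension. It also settles the case $t_0=t_1$, because $\RI(t,t)=\cc^{-2}(t)$. So let $\tau=t_1-t_0>0$, and write $\RI=\RI(t_0,t_1)$ and $\nu_i=\sH_{t_i}\mu_i$. We first prove that
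\begin{equation}\label{eq:goal}
\frac12\,W_2^2(\nu_0,\nu_1)+\tau\,\Ent(\nu_1)\le\tau\,\Ent(\nu_0)+\frac{W_2^2(\mu_0,\mu_1)}{2\RI}
\end{equation}
whenever $\mu_0\in\Pac(X)$, $\Ent(\nu_0)<+\infty$ and $\mu_1\in\Prob_2(X)$.

\smallskip
\textit{Step~1: absolutely continuous measures}. Assume $\mu_1\in\Pac(X)$, so that $\nu_i=f_i\m\in\Pac(X)$ for $i=0,1$. Given $\phi\in\Lip_\star(X)$, set
\[
u=\sqrt{f_1}\,e^{Q_1\phi/(2\tau)}\in\Leb^2,\qquad w=(\sP_\tau u)^2\,e^{-\phi/\tau}.
\]
By Proposition~\ref{prop:IMP}, $\int w\di\m\le\int f_1\di\m=1$. Since $\log r\le r-1$, we have
\[
2\tau\log\sP_\tau u=\phi+\tau\log w\le\phi+\tau\log f_0+\tau\Big(\frac w{f_0}-1\Big)\quad\text{$\nu_0$-a.e.},
\]
with $\log0=-\infty$. The right-hand side is $\nu_0$-integrable, hence so are $(\log\sP_\tau u)^+$ and $\log(1+\sP_\tau u)$. By monotone convergence,
\[
\lim_{\eps\to0^+}2\tau\int_X\log(\eps+\sP_\tau u)\di\nu_0=2\tau\int_X\log\sP_\tau u\di\nu_0\le\int_X\phi\di\nu_0+\tau\,\Ent(\nu_0).
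\]
On the other hand, for every $\eps>0$,
\[
2\tau\int_X\log(\eps+u)\di\nu_1\ge2\tau\int_X\log u\di\nu_1=\int_XQ_1\phi\di\nu_1+\tau\,\Ent(\nu_1),
\]
where the integrals are well defined because $(\log f_1)^-$ is $\nu_1$-integrable. Proposition~\ref{prop:LH} therefore gives
\[
\int_XQ_1\phi\di\nu_1-\int_X\phi\di\nu_0+\tau\,\Ent(\nu_1)\le\tau\,\Ent(\nu_0)+\frac{W_2^2(\mu_0,\mu_1)}{2\RI},
\]
and~\eqref{eq:goal} follows from~\eqref{eq:kantorovich}.

\smallskip
\textit{Step~2: general measures}. Approximate $\mu_1\in\Prob_2(X)$ by elements of~$\Dd$. Inequality~\eqref{eq:goal} passes to the limit, since $\sH_{t_1}$ is continuous and $\Ent$ is lower semicontinuous. Now choose $t_0=0$ and $\mu_0\in\Dd$ in~\eqref{eq:goal}. This shows that $\sH_t(\Prob_2(X))\subset\Dom(\Ent)$ for all $t>0$. In particular, the assumption $\Ent(\nu_0)<+\infty$ holds for every $\mu_0\in\Dom(\Ent)$ and $t_0\ge0$. All terms in~\eqref{eq:goal} are then finite, and~\eqref{eq:EVI} is proved.

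\medskip
\textit{Proof of \ref{it:BE}$\,\Rightarrow\,$\ref{it:RCD}}. The extension is again given by Theorem~\ref{thm:kuwada}. Apply~\eqref{eq:EVI}, with times $t$ and $t+h$, to the pairs $(\mu_0,\mu_s)$ and $(\mu_1,\mu_s)$, and add the two inequalities with weights $1-s$ and~$s$. With $p_i=W_2(\sH_{t+h}\mu_s,\sH_t\mu_i)$, the result is
\begin{multline*}
2h\big(\Ent(\sH_{t+h}\mu_s)-(1-s)\,\Ent(\sH_t\mu_0)-s\,\Ent(\sH_t\mu_1)\big)\\
\le\frac{(1-s)\,W_2^2(\mu_s,\mu_0)+s\,W_2^2(\mu_s,\mu_1)}{\RI(t,t+h)}-\big((1-s)p_0^2+sp_1^2\big).
\end{multline*}
Along a geodesic, the numerator equals $s(1-s)\,W_2^2(\mu_0,\mu_1)$. Furthermore,
\[
(1-s)p_0^2+sp_1^2\ge s(1-s)(p_0+p_1)^2\ge s(1-s)\,W_2^2(\sH_t\mu_0,\sH_t\mu_1).
\]
This proves~\eqref{eq:RCD}.

\medskip
\textit{Proof of \ref{it:EVI}$\,\Rightarrow\,$\ref{it:BE} and \ref{it:RCD}$\,\Rightarrow\,$\ref{it:BE}}. For $t_0=t_1$ and $\mu_0,\mu_1\in\Dd$, inequality~\eqref{eq:EVI} is~\eqref{eq:contraction}, which is also part of~\ref{it:RCD}. In both cases Theorem~\ref{thm:kuwada} gives~\ref{it:BE}.
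\end{proof}

\subsection{Applications}

Carnot groups and $\mathbb{SU}(2)$, with their Carnot--Carath\'eodory distance and Haar measure, are admissible, see~\cite[Section~5.9]{S22}. They satisfy $\wBE$ with $\cc(t)=C$ and $\cc(t)=Ce^{-2t}$ respectively, for $t>0$, by~\cite[Theorem~1.8]{M08} and~\cite[Theorem~4.10]{BB09}. Theorem~\ref{thm:main} thus recovers the entropic inequalities of~\cite{S22} on these groups. It yields the same inequalities on any other admissible space where~\eqref{eq:introBE} is known.

For $\cc(t)=e^{-Kt}$ we have $\RI(0,t)^{-1}=1-Kt+o(t)$ as $t\to0^+$, and~\eqref{eq:EVI} with $t_0=0$ is an integrated form of $\EVI_K$. On admissible spaces, the argument above therefore also proves the implication from~\eqref{eq:BEK} to $\EVI_K$ established in~\cite[Theorem~4.17]{AGS15}.

\end{document}
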